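\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of continuity and Harnack inequalities for non-uniformly
elliptic De Giorgi classes with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the continuity theorem and the Harnack inequalities of
Savchenko, Skrypnik and Yevgenieva under non-logarithmic conditions. One lemma,
proved by summing the gaps between the levels at which the measure of a level
set halves, replaces both De Giorgi lemmas and also gives the upper bounds. For
super-solutions, one test function replaces capacities, auxiliary solutions and
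the comparison principle. Several hypotheses become unnecessary. One inequality
of the original paper is false as printed. We prove it with an additional
factor and show by an example that this factor cannot be omitted.
\end{abstract}

\section{Introduction and main results}

Two integrands serve as models:
\[
\varPhi_1(x,v)=v^p+A(x)v^q,\quad A\geqslant0,\qquad\qquad \varPhi_2(x,v)=v^{p(x)}.
\]
If $\osc_{B_r}A\leqslant Cr^{q-p}$ and $\osc_{B_r}p\leqslant C/\log\frac1r$, the
values of $\varPhi_i(\cdot,v/r)$ on $B_r$ are comparable for
$r\leqslant v\leqslant1$. Weaker assumptions spoil this in two ways. If
$\osc_{B_r}A\leqslant C(r/\lambda(r))^{q-p}$, comparability is guaranteed only for
$v\leqslant\lambda(r)$. If $\osc_{B_r}p\leqslant\log\Lambda(r)/\log\frac1r$, the
comparison constant becomes $\Lambda(r)$. Savchenko, Skrypnik and Yevgenieva
\cite{SSY} covered both effects, together with non-uniform ellipticity, by one
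integral condition. We first recall their setting.

Let $\Omega\subset\mathbb R^n$ be open. Throughout,
$\varPhi:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$,
$\varPhi(x,0)=0$, and
\begin{itemize}
\item[$(\varPhi_0)$] $c_0^{-1}\leqslant\varPhi(x,1)\leqslant c_0$;
\item[$(\varPhi)$] $(w/v)^p\leqslant\varPhi(x,w)/\varPhi(x,v)\leqslant(w/v)^q$ for
$w\geqslant v>0$, where $1<p<q$.
\end{itemize}
The class $W^{1,\varPhi}$ consists of those $u\in W^{1,1}$ with
$\varPhi(x,|\nabla u|)\in L^1$. A bounded $u\in W^{1,\varPhi}(B_r(y))$ is in
$DG^\pm_\varPhi(B_r(y))$ if, for all $k\in\mathbb R$ and $0<r_1<r_2\leqslant r$,
\begin{equation}\label{DG}
\int_{B_{r_1}(y)}\varPhi\big(x,|\nabla(u-k)_\pm|\big)\,dx\leqslant
c\int_{B_{r_2}(y)}\varPhi\Big(x,\frac{(u-k)_\pm}{r_2-r_1}\Big)\,dx .
\end{equation}
It is in $DG^\pm_\varPhi(\Omega)$ if this holds whenever $B_{8r}(y)\subset\Omega$.
We put $DG_\varPhi=DG_\varPhi^+\cap DG_\varPhi^-$. (A union is printed in
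\cite{SSY}, but the proofs there use both signs.) Suprema, infima and
oscillations are essential, and $M:=\sup|u|<\infty$.

Fix $s\in(1,\infty]$ and $t\in(\max(1,\frac1{p-1}),\infty]$ with
$\frac1{sp}+\frac1{tp}<\frac1n$, and set
\[
\Lambda_\varPhi(y,r,v):=\Big(r^{-n}\!\int_{B_r(y)}\!\varPhi(x,v)^s\,dx\Big)^{\frac1s}
\Big(r^{-n}\!\int_{B_r(y)}\!\varPhi(x,v)^{-t}\,dx\Big)^{\frac1t},
\qquad \beta:=\frac1{p-1-1/t}.
\]
On an interval $(0,R]$, let $0<\lambda\leqslant1$ be non-decreasing and let
$\Lambda_\lambda\geqslant1$ be non-increasing. The structure conditions are:
\begin{itemize}
\item[$(\varPhi^\lambda_{\Lambda,x_0})$] $B_R(x_0)\subset\Omega$, and
$\Lambda_\varPhi(x_0,r,v/r)\leqslant c_1\Lambda_\lambda(r)$ for $r\leqslant R$ and
$r\leqslant v\leqslant M\lambda(r)$;
\item[$(\varPhi^\lambda_\Lambda)$] the same inequality holds for all $x_0$ and
$r\leqslant R$ with $B_{8r}(x_0)\subset\Omega$;
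\item[$(\lambda)$] $\lambda(\rho)\leqslant(\rho/r)^{c_2}\lambda(r)$ for
$r\leqslant\rho\leqslant R$.
\end{itemize}
We write $(\varPhi^\lambda_1)$ when $\Lambda_\lambda\equiv1$, and
$(\varPhi^1_\Lambda)$, $\Lambda_1$ when $\lambda\equiv1$. The data are
$n,p,q,s,t,c,c_1,c_2$. The positive constants $C_i$, $\theta$, $\tau$, $\gamma$
depend only on the data, and $\gamma$ need not be the same at each occurrence.
For $u\geqslant0$ we abbreviate
\[
m(\rho):=\inf_{B_{\rho/2}(x_0)}u+\rho .
\]
The four main theorems are numbered as in \cite{SSY}.

\begin{theorem}\label{T1}
Let $u\in DG_\varPhi(B_R(x_0))$ and assume $(\varPhi^\lambda_{\Lambda,x_0})$. There
is $C_1$ such that $u$ is continuous at $x_0$ whenever
\begin{equation}\label{div}
\int_0\lambda(r)\exp\big(-C_1\Lambda_\lambda(r)^\beta\big)\frac{dr}r=\infty .
\end{equation}
If $u\in DG_\varPhi(\Omega)$, and $(\varPhi^\lambda_\Lambda)$ and \eqref{div} hold,
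then $u\in C(\Omega)$.
\end{theorem}

In the next two theorems $B_{8R}(x_0)\subset\Omega$ and $0<\rho\leqslant R$.

\begin{theorem}\label{T2}
Let $0\leqslant u\in DG^-_\varPhi(\Omega)$ and assume $(\varPhi^\lambda_1)$ and
$(\lambda)$. Then, for some $\theta\in(0,1)$,
\begin{equation}\label{wH}
\Big(\rho^{-n}\int_{B_\rho(x_0)}u^\theta dx\Big)^{1/\theta}\leqslant
\frac{C_2}{\lambda(\rho)}\,m(\rho).
\end{equation}
If also $u\in DG_\varPhi(\Omega)$ and $(\varPhi^1_\Lambda)$ holds, then
\begin{equation}\label{H}
\sup_{B_{\rho/2}(x_0)}u\leqslant
C_3\frac{\Lambda_1(\rho)^{C_3}}{\lambda(\rho)}\,m(\rho).
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $0\leqslant u\in DG_\varPhi(\Omega)$ and assume $(\varPhi^1_\Lambda)$ with
$\Lambda_1(r)=(\log\log\frac1r)^L$, where $0<L<1/\beta$. (The requirement
$\Lambda_1\geqslant1$ means that $R\leqslant e^{-e}$.) Then, with $C_4$ depending
also on $L$,
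\[
\sup_{B_{\rho/2}(x_0)}u\leqslant C_4\,m(\rho)\log\frac1\rho .
\]
\end{theorem}

The last theorem needs only the condition at one point. It concerns the equation
\begin{equation}\label{eq}
\operatorname{div}\Big(\varPhi(x,|\nabla u|)\frac{\nabla u}{|\nabla u|^2}\Big)=0
\quad\text{in }\Omega .
\end{equation}
A function $u\in W^{1,\varPhi}(\Omega)$ is a super-solution if
$\int\varPhi(x,|\nabla u|)|\nabla u|^{-2}\nabla u\cdot\nabla\eta\,dx\geqslant0$ for
all compactly supported $0\leqslant\eta\in W^{1,\varPhi}(\Omega)$. It is a solution
if both $u$ and $-u$ are super-solutions.

\begin{theorem}\label{T4}
Let $u\geqslant0$ be a bounded super-solution of \eqref{eq}, assume
$(\varPhi^\lambda_{\Lambda,x_0})$, and let $2\rho<R$. Then, for some
$\theta\in(0,1)$,
\begin{equation}\label{wHp}
\Big(\rho^{-n}\int_{B_\rho(x_0)}u^\theta dx\Big)^{1/\theta}\leqslant
\frac{\exp\big(C_5\Lambda_\lambda(\rho)^{C_5}\big)}{\lambda(\rho)}\,m(\rho).
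\end{equation}
If $u$ is a solution, then
\begin{equation}\label{Hp}
\sup_{B_{\rho/2}(x_0)}u\leqslant\Lambda_*^{C_6}\,
\frac{\exp\big(C_6\Lambda_\lambda(\rho)^{C_6}\big)}{\lambda(\rho)}\,m(\rho),
\end{equation}
where $\Lambda_*\geqslant1$ is the least number such that
$\Lambda_\varPhi(x_0,\rho,v/\rho)\leqslant c_1\Lambda_*$ for $\rho\leqslant v\leqslant M$.
\end{theorem}

\begin{remark}\label{R1}
Inequality (1.18) of \cite{SSY}, whose proof is left there to the reader, is
\eqref{Hp} without the factor $\Lambda_*^{C_6}$. \emph{In that form it is false};
see Section~\ref{example}. The factor is the counterpart of $\Lambda_1^{C_3}$ in
\eqref{H}. If $M\lambda(\rho)<\rho$, no factor is needed, since
$u\leqslant\rho/\lambda(\rho)$. Otherwise $(\varPhi)$ gives
$\Lambda_*\leqslant\lambda(\rho)^{p-q}\Lambda_\lambda(\rho)$. So \eqref{Hp} gives the
printed inequality when $\lambda\equiv1$, and in general gives it with
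$\lambda(\rho)^{-\gamma}$ in place of $\lambda(\rho)^{-1}$.
\end{remark}

\begin{remark}
All other assertions of \cite[Theorems 1.1--1.4]{SSY} are contained in the above,
with some gains. Theorem~\ref{T1} drops the first integral condition in
\cite[(1.9)]{SSY}, and its exponent $\beta$ is smaller than the exponent
$\beta(1+1/\kappa)$ obtained there ($\kappa$ is defined in \eqref{abk}).
Theorem~\ref{T3} bounds the supremum instead of $u(x_0)$, does not assume
continuity, and has an explicit range of $L$. Theorem~\ref{T4} needs neither
$(\lambda)$ nor monotonicity of the operator, and it uses the structure condition
up to radius $2\rho$ instead of $8\rho$.
\end{remark}

For standard growth these results are due to De Giorgi \cite{DG}, Ladyzhenskaya
and Ural'tseva \cite{LU}, Moser \cite{Mo}, and DiBenedetto and Trudinger \cite{DT}.
Integral ellipticity conditions appear in Trudinger \cite{Tr}. For double-phase
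and generalized Orlicz growth see \cite{BCM,BHHK,HSSV,HHL}. The later papers
\cite{CHS,SSY2} prove weak Harnack inequalities for unbounded functions. The short
argument of \cite{SSY2} assumes pointwise comparability of $\varPhi$, and it quotes
two lemmas of \cite{LU} and the clustering lemma of \cite{DGV}. Short proofs of
continuity for standard growth were given by Tilli \cite{Ti}, Klaus and Liao
\cite{KL}, and Wang \cite{Wa}. The last two start from a separate local maximum
estimate. We know of no treatment of Theorems \ref{T1}--\ref{T4} in full
generality other than \cite{SSY}.

The proof in \cite{SSY} uses a measure-shrinking lemma, a De Giorgi iteration, the
clustering lemma and a second iteration for the supremum. Theorem~\ref{T3} requires
a further argument at a weighted maximum point. Theorem~\ref{T4} requires
auxiliary solutions, their two-sided estimates in terms of capacity, and the
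comparison principle.

Here we prescribe the measures of the level sets and estimate the levels. The
logarithmic gaps between consecutive levels form a convergent series
(Lemma~\ref{growth}). This gives continuity at once. It also bounds $\sup u$ by a
series in the decreasing rearrangement
\[
u^*(\nu):=\min\big\{k\geqslant0:\ |B_\rho(x_0)\cap\{u>k\}|\leqslant\nu\rho^n\big\},
\qquad 0<\nu<|B_1|
\]
(Lemma~\ref{sup}). Since also
\begin{equation}\label{cake}
\rho^{-n}\int_{B_\rho(x_0)}u^\theta dx=\int_0^{|B_1|}u^*(\nu)^\theta d\nu,
\end{equation}
each of the Harnack inequalities follows by substituting one of the following two
bounds. They take the place of the auxiliary Theorems 1.5 and 1.6 of \cite{SSY} on
the expansion of positivity.

\begin{theorem}\label{T5}
Let $0\leqslant u\in DG^-_\varPhi(\Omega)$, assume $(\varPhi^\lambda_\Lambda)$, and let
$\rho\leqslant R$, $B_{8\rho}(x_0)\subset\Omega$. There is $\gamma_0\geqslant3|B_1|$,
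depending only on the data, such that
\[
u^*(\nu)\leqslant\frac{m(\rho)}{\lambda(\delta\rho)}
\exp\Big(\gamma\Lambda_\lambda(\delta\rho)^\beta\log\frac1\delta\Big),
\qquad\delta:=\frac{\nu}{\gamma_0\Lambda_\lambda(\rho/2)} .
\]
\end{theorem}

\begin{theorem}\label{T6}
For a super-solution as in Theorem~\ref{T4},
\[
u^*(\nu)\leqslant\nu^{-\frac4{p-1}}\,\frac{m(\rho)}{\lambda(\rho)}
\exp\big(\gamma\Lambda_\lambda(\rho)^\gamma\big).
\]
\end{theorem}

The Sobolev--Poincar\'e inequality is the only result we quote, but several ideas
are borrowed. Lemma~\ref{iso} and the selection of a thin layer between two levels
are De Giorgi's. Lemma~\ref{holder} is the H\"older computation of
\cite[Lemma 2.2]{SSY} with an extra weight. Levels adapted to the function were used
by Kilpel\"ainen and Mal\'y \cite{KM}; see also \cite[Lemma 12.1]{DFM}. Bounding a
function by the increments of its rearrangement is familiar from Talenti
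\cite{Ta}. Theorem~\ref{T5} follows the plan of \cite{Li,SSY}, which is to find a
small good ball and enlarge it; an average of translates stands in for \cite{DGV}.
The test function in Section~\ref{S4} is a truncated negative power, as in
\cite{Mo,Tr}.

Section~\ref{S2} contains the basic lemmas. Section~\ref{S3} treats De Giorgi
classes, and Section~\ref{S4} treats super-solutions.

\section{Auxiliary material and level set estimates}\label{S2}

By the restrictions on $s$ and $t$, the numbers
\begin{equation}\label{abk}
a:=1-\frac1p-\frac1{tp},\qquad b:=\frac1p-\frac1{sp},\qquad
\kappa:=\frac1n-\frac1{sp}-\frac1{tp}
\end{equation}
are positive. Note that $a+b=1-\frac1n+\kappa$ and $\beta=\frac1{pa}$, and that the
sequence
\[
\xi_j:=(j+2)^{2q/p}\,2^{-j\kappa}
\]
decays geometrically. On a ball $B_r(y)$ the structure condition will be used in the
form
\begin{equation}\label{adm}
\Lambda_\varPhi(y,r,v/r)\leqslant c_1\Lambda\quad\text{for }r\leqslant v\leqslant N,
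\qquad\text{where }\Lambda\geqslant1 .
\end{equation}
Passing to $w(y+rx)/r$ and $\varPhi(y+rx,v)$ preserves \eqref{DG}, \eqref{eq} and
\eqref{adm}, with all radii and levels divided by $r$. So we may always rescale
$B_r(y)$ to $B_1=B_1(0)$.

\subsection{Isoperimetric Lemma}

\begin{lemma}\label{iso}
Let $B$ be a ball, $w\in W^{1,1}(B)$ and $h<k$. If both $B\cap\{w\leqslant h\}$ and
$B\cap\{w\geqslant k\}$ have measure at least $\mu>0$, then
\[
(k-h)\,\mu^{1-\frac1n}\leqslant\gamma\int_{B\cap\{h<w<k\}}|\nabla w|\,dx .
\]
\end{lemma}

\begin{proof}
On one of the two sets, $f=\min(\max(w,h),k)$ differs from its mean $f_B$ by at
least $(k-h)/2$. Apply the Sobolev--Poincar\'e inequality
$\|f-f_B\|_{L^{n/(n-1)}(B)}\leqslant\gamma(n)\|\nabla f\|_{L^1(B)}$.
\end{proof}

\subsection{Local Energy Estimate}

\begin{lemma}\label{holder}
Let $k>0$, $\Lambda_\varPhi(0,1,k)\leqslant c_1\Lambda$, $E\subset B_1$ and
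$0\leqslant g\leqslant1$. If
\begin{equation}\label{en}
\int_E\big[\varPhi(x,|\nabla w|)+\varPhi(x,k)\big]dx\leqslant
D\int_{B_1}\varPhi(x,k)\,g\,dx,
\end{equation}
then
\[
\frac1k\int_E|\nabla w|\,dx\leqslant\gamma\,(D\Lambda)^{1/p}\,|E|^a
\Big(\int_{B_1}g\,dx\Big)^b .
\]
\end{lemma}

\begin{proof}
Put $F=\varPhi(\cdot,k)$. By $(\varPhi)$ we have
$(|\nabla w|/k)^pF\leqslant\varPhi(x,|\nabla w|)+F$. H\"older's inequality with
exponents $p$, $tp$, $1/a$ gives
\[
\frac1k\int_E|\nabla w|\,dx\leqslant\Big(D\int_{B_1}Fg\,dx\Big)^{1/p}
\|F^{-1}\|_{L^t(B_1)}^{1/p}|E|^a .
\]
Finally, $\int_{B_1}Fg\leqslant\|F\|_{L^s(B_1)}(\int_{B_1}g)^{1-1/s}$ because
$g\leqslant1$.
\end{proof}

In particular, let $r_1<r_2\leqslant1$, $0\leqslant w\in DG^-_\varPhi(B_{r_2})$ and
$E\subset B_{r_1}\cap\{w<k\}$. Since $(w-k)_-\leqslant k$, inequality \eqref{DG} gives
\eqref{en} with $D=(c+1)(r_2-r_1)^{-q}$ and $g$ the indicator of
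$B_{r_2}\cap\{w<k\}$. Hence, for $k$ as in the lemma,
\begin{equation}\label{L1}
\frac1k\int_E|\nabla w|\,dx\leqslant
\gamma\,\Lambda^{1/p}(r_2-r_1)^{-q/p}\,|E|^a\,|B_{r_2}\cap\{w<k\}|^b .
\end{equation}

\subsection{Growth Lemma}

\begin{lemma}\label{growth}
Let $0<r_1<r_2=r_1+\sigma r\leqslant r$ and $N>0$, and assume \eqref{adm}. Let
$w\in DG^-_\varPhi(B_{r_2}(y))$ satisfy $w\geqslant r$ and, for some
$0<\alpha\leqslant\nu$,
\begin{equation}\label{meas}
|B_{r_1}(y)\cap\{w\geqslant N\}|\geqslant\alpha r^n,\qquad
|B_{r_2}(y)\cap\{w<N\}|\leqslant\nu r^n .
\end{equation}
Then
\[
\inf_{B_{r_1}(y)}w\geqslant N\exp\big(-\gamma(X+X^{1/a})\big),\qquad
X:=\Lambda^{1/p}\sigma^{-q/p}\,\nu^{a+b}\alpha^{\frac1n-1}.
\]
\end{lemma}

\begin{proof}
Rescale so that $B_r(y)=B_1$. We may assume $N>1$. Let $B^j$ be the concentric ball
of radius $r_1+\frac\sigma{j+1}$. Put $k_0=N$, and let $k_{j+1}$ be the largest
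$k\leqslant k_j$ with
\[
|B^{j+1}\cap\{w<k\}|\leqslant2^{-j-1}\alpha .
\]
Since $w\geqslant1$, all $k_j$ lie in $[1,N]$, where \eqref{adm} applies. Also
$|B^j\cap\{w<k_j\}|\leqslant2^{-j}\nu$ for all $j\geqslant0$, so
$w\geqslant\lim k_j$ a.e.\ in $B_{r_1}$. It remains to bound the sum of the gaps
$d_j:=\log(k_j/k_{j+1})$.

Suppose $d_j>0$. By the maximality of $k_{j+1}$ and by \eqref{meas},
\[
|B^{j+1}\cap\{w\leqslant k_{j+1}\}|\geqslant2^{-j-1}\alpha,\qquad
|B^{j+1}\cap\{w\geqslant k_j\}|\geqslant\alpha .
\]
Divide $(k_{j+1},k_j)$ into $P=\lceil d_j\rceil$ intervals $(h,k)$ with
$k/h=e^{d_j/P}$, so that $1-h/k\geqslant d_j/(2P)$. For one of them, the set
$E=B^{j+1}\cap\{h<w<k\}$ has measure at most $2^{-j}\nu/P$. Lemma~\ref{iso} and
\eqref{L1} for the balls $B^{j+1}\subset B^j$ give
\[
\frac{d_j}{2P}\,(2^{-j-1}\alpha)^{1-\frac1n}\leqslant
\gamma\,\Lambda^{1/p}\Big(\frac{(j+2)^2}\sigma\Big)^{q/p}P^{-a}\,(2^{-j}\nu)^{a+b},
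\]
that is, $d_jP^{a-1}\leqslant\gamma\xi_jX$. Either $P=1$ or $P\leqslant2d_j$. Hence
$d_j\leqslant\gamma\xi_jX+\gamma(\xi_jX)^{1/a}$, and we sum over $j$.
\end{proof}

For $r_2=r$ and $\nu=|B_1|$, the second condition in \eqref{meas} always holds. So if
$w\in DG^-_\varPhi(B_r(y))$, $w\geqslant r$, $r_1\leqslant\frac34r$ and \eqref{adm}
holds, then
\begin{equation}\label{exp}
|B_{r_1}(y)\cap\{w\geqslant N\}|\geqslant\alpha r^n
\quad\Longrightarrow\quad
\inf_{B_{r_1}(y)}w\geqslant N\exp\big(-\gamma\Lambda^\beta\alpha^{-1/a}\big).
\end{equation}

\subsection{Upper Bound}

The choice $\alpha=\nu$ in Lemma~\ref{growth} bounds the supremum.

\begin{lemma}\label{sup}
Let $u\in DG^+_\varPhi(B_\rho(x_0))$, $0\leqslant u\leqslant M$, and let \eqref{adm} hold
on $B_\rho(x_0)$ with $N=M$. Then, for $\tau$ large enough,
\[
\sup_{B_{\rho/2}(x_0)}u\leqslant2\rho+\sum_{j\geqslant1}2^{-j}u^*(\nu_j),\qquad
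\nu_j:=(2j\Lambda)^{-\tau}.
\]
\end{lemma}

\begin{proof}
Let $\rho_j=\frac{j}{j+1}\rho$ and $S_j=\sup_{B_{\rho_j}(x_0)}u$. Put
$w=S_{j+1}-u+\rho$ and $N=S_{j+1}-u^*(\nu_j)\leqslant M$. We claim that
$w\geqslant N/2$ in $B_{\rho_j}(x_0)$, and may assume $N>0$. Apply
Lemma~\ref{growth} with $r=\rho$, $r_1=\rho_j$, $r_2=\rho_{j+1}$ and
$\alpha=\nu=\nu_j$. Since $\{w<N\}\subset\{u>u^*(\nu_j)\}$, both conditions
\eqref{meas} hold once $2^{1-\tau}\leqslant|B_{1/2}|$. If $\tau\kappa\geqslant2q/p$, then
$X\leqslant\gamma\Lambda^{1/p}j^{2q/p}\nu_j^\kappa\leqslant\gamma2^{-\tau\kappa}$. So the
claim holds for large $\tau$. It says that
\[
S_j\leqslant\tfrac12S_{j+1}+\tfrac12u^*(\nu_j)+\rho .
\]
Multiply by $2^{1-j}$ and sum, using $S_j\leqslant M$.
\end{proof}

\section{De Giorgi Classes, Proof of Theorems \ref{T1}--\ref{T3} and \ref{T5}}\label{S3}

\subsection{Continuity}

Let $\omega(r)=\osc_{B_r(x_0)}u\leqslant2M$, and suppose that $\omega(0+)>0$. The functions
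\[
u-\inf_{B_r(x_0)}u+r,\qquad\sup_{B_r(x_0)}u-u+r
\]
belong to $DG^-_\varPhi(B_r(x_0))$ and take values in $[r,\omega(r)+r]$. One of them is
at least $N=\frac12\lambda(r)\omega(r)\leqslant M\lambda(r)$ on half of
$B_{r/2}(x_0)$. By \eqref{exp}, for a suitable $C_1$,
\[
\omega(r/2)\leqslant\omega(r)+r-\tfrac12\omega(r)\psi(r),\qquad
\psi(r):=\lambda(r)\exp\big(-C_1\Lambda_\lambda(r)^\beta\big).
\]
Summing over $r=2^{-j}R$ gives $\omega(0+)\sum_j\psi(2^{-j}R)\leqslant4(M+R)$. Since
$\psi$ is non-decreasing, this contradicts \eqref{div}. The second assertion of
Theorem~\ref{T1} is the first one applied at every point. \qed

\subsection{Proof of Theorem \ref{T5}}

Let $0<l<u^*(\nu)$. Then $l<M$, and $E=B_\rho(x_0)\cap\{u>l\}$ has measure at least
$\nu\rho^n$. Put $w=u+\rho$ and $k=\lambda(\delta\rho)l$. We have to bound $k$ in terms
of $m(\rho)=\inf_{B_{\rho/2}(x_0)}w$, so we may assume $k\geqslant\rho$.

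The function $f=(1-w/k)_+$ vanishes on $E$. Cover $B_{2\rho}(x_0)$ by $\gamma(n)$ balls
of radius $\rho/4$ with centers in it. Inequality \eqref{L1}, rescaled to the doubles
of these balls, gives
$\int_{B_{2\rho}(x_0)}|\nabla f|\leqslant\gamma\Lambda_\lambda(\rho/2)\rho^{n-1}$. Hence, for
$|z|<3\delta\rho\leqslant\rho$,
\[
\int_Ef(y+z)\,dy=\int_E|f(y+z)-f(y)|\,dy\leqslant|z|\int_{B_{2\rho}(x_0)}|\nabla f|\,dx
\leqslant\frac\gamma{\gamma_0}|E| .
\]
Averaging in $z$, we find $y\in E$ such that the mean of $f$ over $B_{3\delta\rho}(y)$
is at most $\gamma/\gamma_0$.

For $i\geqslant1$ let $D_i=B_{2^{-i}\rho}(y_i)$ be the image of $B_{\rho/2}(x_0)$ under
the map $x\mapsto y+2^{1-i}(x-y)$. This map sends $B_{8\rho}(x_0)$ into itself, so the
hypotheses are available on the double of $D_i$. Since $y_{i+1}\in D_i$, we have
$|D_i\cap D_{i+1}|\geqslant4^{-n}|D_i|$.

Choose $J$ with $\delta/2<2^{-J}\leqslant\delta$. Then $D_J\subset B_{3\delta\rho}(y)$ and
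$|D_J|\geqslant6^{-n}|B_{3\delta\rho}|$. For $\gamma_0$ large, the mean of $f$ over $D_J$ is
therefore at most $\frac14$, and $w\geqslant k/2$ on half of $D_J$. Now apply \eqref{exp}
with $B_{r_1}(y_i)=D_i$ and $r=2r_1$, successively for $i=J,\dots,1$. At each step
$\delta\rho\leqslant r\leqslant\rho\leqslant w$, and the level is at most
$k\leqslant M\lambda(r)$. So \eqref{adm} holds with $\Lambda=\Lambda_\lambda(\delta\rho)$,
while $\alpha$ depends only on $n$. We obtain
\[
m(\rho)=\inf_{D_1}w\geqslant\frac k2\exp\big(-\gamma J\Lambda_\lambda(\delta\rho)^\beta\big).
\]
Since $J\leqslant\gamma\log\frac1\delta$, it remains to let $l\to u^*(\nu)$. \qed

\subsection{Proof of Theorem \ref{T2}}

Here $\delta=\nu/\gamma_0$. Theorem~\ref{T5} and $(\lambda)$ give
$u^*(\nu)\leqslant\gamma\nu^{-\gamma_1}m(\rho)/\lambda(\rho)$, with $\gamma_1\geqslant1$
depending only on the data. Substituting in \eqref{cake} with $\theta=1/(2\gamma_1)$
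gives \eqref{wH}. Substituting in Lemma~\ref{sup} with $\Lambda=\Lambda_1(\rho)$ gives
\eqref{H}. \qed

\subsection{Proof of Theorem \ref{T3}}

Constants may now depend on $L$. Let $\ell=\log\log\frac1\rho\geqslant1$, and take $\nu_j$
from Lemma~\ref{sup} with $\Lambda=\ell^L$. Put $T=\ell+j$. The number $\delta$ that
corresponds to $\nu_j$ in Theorem~\ref{T5} satisfies
\[
\log\frac1\delta\leqslant\gamma\log T,\qquad
\log\log\frac1{\delta\rho}\leqslant\ell+\log\frac1\delta\leqslant\gamma T .
\]
Since $L\beta<1$, it follows that
\[
u^*(\nu_j)\leqslant m(\rho)\exp\big(\gamma T^{L\beta}\log T\big)\leqslant
\gamma\,m(\rho)\,e^{(\ell+j)/2}.
\]
As $\sqrt e<2$, Lemma~\ref{sup} gives
$\sup_{B_{\rho/2}(x_0)}u\leqslant\gamma m(\rho)e^{\ell/2}\leqslant
\gamma m(\rho)\log\frac1\rho$. \qed

\section{Super-solutions, Proof of Theorems \ref{T4} and \ref{T6}}\label{S4}

\subsection{Weighted Energy Estimate}

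For super-solutions, the indicator of $\{w<k\}$ in the energy estimate can be replaced
by a weight that is small where $w$ is far below $k$. Put $\varepsilon:=(p-1)/2$.

\begin{lemma}\label{cacc}
A bounded super-solution $w$ belongs to $DG^-_\varPhi(B)$, with $c=(2q)^q$, for every
ball $B\Subset\Omega$. If $w\geqslant1$ in $B_1\Subset\Omega$, then for $k\geqslant1$ and
$r_1<r_2\leqslant1$
\begin{equation}\label{wen}
\int_{B_{r_1}\cap\{w<k\}}\varPhi(x,|\nabla w|)\,dx\leqslant
\frac\gamma{(r_2-r_1)^q}\int_{B_{r_2}}\varPhi(x,k)\min\Big(1,\frac wk\Big)^\varepsilon dx .
\end{equation}
\end{lemma}

\begin{proof}
For $U,V>0$ and $0<\zeta\leqslant1$ we have
\[
q\,\frac{\varPhi(x,U)}U\,V\zeta^{q-1}\leqslant
\frac12\varPhi(x,U)\zeta^q+\frac{(2q)^q}2\varPhi(x,V).
\]
This is clear if $2qV\leqslant U\zeta$. Otherwise $(\varPhi)$ gives
$\varPhi(x,U)/U\leqslant(2q/\zeta)^{q-1}\varPhi(x,V)/V$.

Let $\zeta$ be a cutoff between concentric balls $B_{r_1}\subset B_{r_2}$ with
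$|\nabla\zeta|\leqslant(r_2-r_1)^{-1}$. Test with $H(w)\zeta^q$, where $H(w)=(k-w)_+$ or
$H(w)=(w^{-\varepsilon}-k^{-\varepsilon})_+$. Use the inequality above with
$U=|\nabla w|$ and $V=|\nabla\zeta|H(w)/|H'(w)|$, and absorb the first term. This gives
\[
\int_{B_{r_1}\cap\{w<k\}}|H'(w)|\,\varPhi(x,|\nabla w|)\,dx\leqslant(2q)^q
\int_{B_{r_2}\cap\{w<k\}}|H'(w)|\,\varPhi\Big(x,\frac{H(w)}{(r_2-r_1)|H'(w)|}\Big)dx .
\]
For the first choice of $H$ this is \eqref{DG}. For the second, on $\{w<k\}$ we have
\[
|H'(w)|\geqslant\varepsilon k^{-1-\varepsilon},\qquad
\frac{H(w)}{|H'(w)|}\leqslant\frac w\varepsilon,\qquad
|H'(w)|\varPhi(x,w)\leqslant\varepsilon k^{-1-\varepsilon}
\Big(\frac wk\Big)^{p-1-\varepsilon}\varPhi(x,k).
\]
Since $p-1-\varepsilon=\varepsilon$, inequality \eqref{wen} follows from $(\varPhi)$.
\end{proof}

\subsection{Proof of Theorems \ref{T6} and \ref{T4}}

Let $0<l<u^*(\nu)$, $w=u+2\rho$, $N=\lambda(\rho)l$ and $\Lambda=\Lambda_\lambda(\rho)$. By
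the monotonicity of $\lambda$ and $\Lambda_\lambda$, condition \eqref{adm} holds on
$B_{2\rho}(x_0)$. Rescale this ball to $B_1$. Then $w\geqslant1$ and
$|B_{1/2}\cap\{w\geqslant N\}|\geqslant2^{-n}\nu$. For Theorem~\ref{T6} it suffices to prove
\begin{equation}\label{goal}
N\leqslant\nu^{-2/\varepsilon}\exp(\gamma\Lambda^\gamma)\inf_{B_{1/2}}w .
\end{equation}

Let $\mu=(2\Lambda)^{-\tau}$, with $\tau$ large and to be fixed below. With $\gamma$ from
\eqref{exp}, put
\[
h=2\exp\big(\gamma\Lambda^\beta(\mu/2)^{-1/a}\big)\inf_{B_{1/2}}w,\qquad
k_j=\Big(4^j\,\frac{2|B_1|}\mu\Big)^{1/\varepsilon}h .
\]
Once $\tau$ is fixed, $k_0\leqslant\exp(\gamma\Lambda^\gamma)\inf_{B_{1/2}}w$. So we may
assume $N\geqslant k_0$. Let $B^j$ be the concentric ball of radius
$\frac12+\frac1{4(j+1)}$, and set
\[
g_j=\min(1,w/k_j)^\varepsilon\,\mathbf 1_{B^j},\qquad\mu_j=2^{-j}\mu .
\]
We claim that, as long as $k_j\leqslant N$,
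\begin{equation}\label{ind}
\int g_j\,dx\leqslant\mu_j\qquad\text{and}\qquad
|B^{j+1}\cap\{w\geqslant k_j\}|\leqslant\frac{\mu_j}4 .
\end{equation}

By \eqref{exp} and the choice of $h$, we have $|B_{3/4}\cap\{w\geqslant h\}|<\mu/2$. Hence
$\int g_0\leqslant\mu/2+|B_1|(h/k_0)^\varepsilon=\mu$. Also $g_{j+1}\leqslant g_j/4$ on
$\{w<k_j\}$, so the two inequalities for $j$ imply the first one for $j+1$.

It remains to derive the second inequality from the first. Since
$g_j\geqslant2^{-\varepsilon}$ on $B^{j+1}\cap\{w>k_j/2\}$, this set has measure at most
$2^\varepsilon\mu_j$. For $\tau$ large, its complement in $B^{j+1}$ therefore has measure at
least $\mu_j/4$. By \eqref{wen}, the set $E=B^{j+1}\cap\{k_j/2<w<k_j\}$ satisfies
\eqref{en} with $k=k_j$, $g=g_j$ and $D=\gamma(j+2)^{2q}$. If the second inequality
failed, Lemmas \ref{iso} and \ref{holder} would give
\[
\mu_j^{1-\frac1n}\leqslant\gamma\Lambda^{1/p}(j+2)^{2q/p}\mu_j^{a+b},
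\qquad\text{that is,}\qquad
1\leqslant\gamma\,\xi_j\,\Lambda^{1/p}(2\Lambda)^{-\tau\kappa},
\]
with $\gamma$ independent of $\tau$. We fix $\tau$ so large that this is false for all $j$
and all $\Lambda\geqslant1$. This proves \eqref{ind}.

For the last $j$ with $k_j\leqslant N$, \eqref{ind} gives $2^{-n}\nu\leqslant2^{-j}$. Hence
$N<4^{(j+1)/\varepsilon}k_0\leqslant\gamma\nu^{-2/\varepsilon}k_0$. This proves
\eqref{goal} and Theorem~\ref{T6}.

Substituting Theorem~\ref{T6} in \eqref{cake} with $\theta=\min(\frac12,\frac{p-1}8)$ gives
\eqref{wHp}. If $u$ is a solution, then $u\in DG^+_\varPhi(B_\rho(x_0))$ by
Lemma~\ref{cacc} applied to $-u$. Substituting Theorem~\ref{T6} in Lemma~\ref{sup} with
$\Lambda=\Lambda_*$ gives \eqref{Hp}. \qed

\subsection{The Additional Factor in \eqref{Hp} Cannot Be Omitted}\label{example}

This example serves only to justify Remark~\ref{R1}. Let
$x=(y,z)\in\mathbb R^3\times\mathbb R$, let $d>0$ be small, and let $\Omega=B_d(0)$. Below,
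$C$ is an absolute constant. Put
\[
u(x)=e^{z/d}f(|y|/d),\qquad
f(r)=\frac{\sin r}r\ \ (r\leqslant d),\qquad
f(r)=\tan d\,\frac{\cos r}r\ \ (d\leqslant r\leqslant1).
\]
Then $u$ is positive and Lipschitz, and $M=e$. Since $f''+\frac2rf'+f=0$ for $r\ne d$, the
function $u$ is harmonic inside and outside the tube $G=\{|y|<d^2\}$. Let
$Q=f'(d+)/f'(d-)$, so that $Q\sim3d^{-2}$ as $d\to0$. The fluxes match on $\partial G$,
and so $\operatorname{div}\big((1+(Q-1)\mathbf 1_G)\nabla u\big)=0$. Thus $u$ solves
\eqref{eq} with
\[
\varPhi(x,v)=v^2+A(x)v^6,\qquad A:=(Q-1)|\nabla u|^{-4}\mathbf 1_G .
\]
In $G$ we have $|\nabla u|\geqslant u/d\geqslant1/(Cd)$, so $0\leqslant A\leqslant Cd^2$.

Take $\rho=d/10$, $R=8\rho$, and $x_0=(y_0,0)$ with $|y_0|=\rho/4$. Then
$B_{8\rho}(x_0)\subset\Omega$ and $\operatorname{dist}(x_0,G)\geqslant\rho/8$, so
$A(x)\leqslant C|x-x_0|^2$. Hence $A(x)(v/r)^4\leqslant CK^4$ for $x\in B_r(x_0)$ and
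$v\leqslant K\sqrt r$. Therefore $(\varPhi^\lambda_{\Lambda,x_0})$ and $(\lambda)$ hold with
$s=t=\infty$, $\lambda(r)=\sqrt r$ and $\Lambda_\lambda\equiv1$. The operator is strictly
monotone. So all hypotheses of \cite[Theorem 1.4]{SSY} hold, with data independent of $d$.
However,
\[
\sup_{B_{\rho/2}(x_0)}u\geqslant u(0)=1,\qquad
\frac{m(\rho)}{\lambda(\rho)}\leqslant\frac{u(x_0)+\rho}{\sqrt\rho}
\leqslant\frac{40\tan d+\rho}{\sqrt\rho}\leqslant C\sqrt d .
\]
Thus \eqref{Hp} without the factor $\Lambda_*^{C_6}$ fails as $d\to0$.

\end{document}
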